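\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\Mod{{\rm Mod}}
\newcommand\mgb{\Mod_{g,b}}
\newcommand\sgb{S_{g,b}}

\title{A short proof that $6$ involutions generate\\ the mapping class group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $\mgb$ for the mapping class group of the genus $g$ surface with
$b$ punctures. Brendle and Farb proved that $6$ involutions generate
$\mgb$ when $g\geq 3$, $b=0$ and when $g\geq 4$, $b=1$. We give a short
proof that treats all $g\geq 3$ and $b=0,1$ at once. The point is that
any subgroup which puts the Humphries curves in one orbit generates
$\mgb$ together with its conjugate by a single Dehn twist, and that
three conjugates of a half-turn generate such a subgroup. A few more
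lines show that two of the resulting $6$ involutions can be discarded.
\end{abstract}

\section{Introduction}

Throughout, $\sgb$ is the oriented surface of genus $g$ with $b$
punctures, and $\mgb$ is the group of isotopy classes of its
orientation-preserving homeomorphisms. An {\em involution} is an element
of order two in $\mgb$.

We first recall what is known. McCarthy and Papadopoulos \cite{MP} showed
that involutions generate $\Mod_{g,0}$ for $g\geq 3$, and Luo \cite{Luo}
found generating sets of involutions whose size is linear in $g$. The
first bound independent of $g$ was the bound $6$ of Brendle and Farb
\cite{BF}, valid for $g\geq 3$, $b=0$ and for $g\geq 4$, $b=1$. Kassabov
\cite{Ka} and Monden \cite{Mo} allowed any number of punctures, and
lowered the bound to $5$ for $g\geq 5$ and to $4$ for $g\geq 7$. For
closed surfaces, Korkmaz \cite{Ko2} proved that $4$ involutions suffice
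for $g\geq 3$ and that $3$ suffice for $g\geq 8$. The latter range was
extended to $g\geq 6$ by Y{\i}ld{\i}z \cite{Yi} and, as reported in
\cite{GS}, to $g\geq 4$ by Guo.

Our purpose is to give a simple proof of the theorem of Brendle and Farb.
The proof also covers the case $g=3$, $b=1$.

\begin{theorem}[Six involutions suffice]
\label{main}
If $g\geq 3$ and $b\in\{0,1\}$, then $6$ involutions generate $\mgb$.
\end{theorem}

The proofs in \cite{BF,Ka,Mo,Ko2} all manufacture a Dehn twist from the
proposed generators. To do so they embed a lantern in a specific position
and carry pairs of curves onto its curves. In \cite{BF,Ka,Mo} this is
done with involutions built for the purpose. In the shortest earlier
argument that we know, Korkmaz's for closed surfaces
\cite[Theorem 5]{Ko2}, it is done by following curves through two
products of eight twists each.

We omit this step altogether. The quotients of the Humphries twists
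generate a subgroup which is normal, simply because disjoint twists
commute, and which has cyclic quotient. As $\mgb$ is perfect, this
subgroup is everything. The only thing left to arrange is that the
Humphries curves lie in one orbit, and conjugates of a single half-turn
do this. The same generators give a better bound at almost no extra cost.

\begin{theorem}[Four conjugate involutions suffice]
\label{four}
If $g\geq 3$ and $b\in\{0,1\}$, then $\mgb$ is generated by $4$
involutions, all conjugate to one another.
\end{theorem}

For $b=0$ the number $4$ is Korkmaz's. For $b=1$ and $g=3,4,5,6$, the
best earlier bounds that we know of are $9,6,5,5$, respectively
\cite{Ka,Mo}.

\bigskip
\noindent
{\bf Remarks.} Several of our ingredients come from earlier work.
\begin{enumerate}
\item Obtaining a quotient of two twists from an involution and its
conjugate by a twist is a device of Luo \cite{Luo}, also used in
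\cite{BF}. Quotients of twists, and the product of twists that shifts a
chain, appear as generators in Wajnryb \cite{Wa}. Korkmaz \cite{Ko1}
generates $\mgb$ by a torsion element and its conjugate by a twist.

\item Putting the generating curves in one orbit is a step in
\cite{Ka,Mo}. Lanier \cite{La} does it with conjugates of one rotation.

\item Perfectness is the usual tool for showing that a {\em normal}
closure is the whole group; see for example \cite{LM}. Our observation is
that no normal closure need be taken. Lemma~\ref{quotients} below is an
analogue of the classical finite generation of the commutator subgroup of
the braid group \cite{GL}. Its nearest relative for mapping class groups
is \cite[Theorem 5]{Ko2}, which we do not use.
\end{enumerate}

\section{Generating with a subgroup and its conjugate}

From now on $g\geq 3$ and $b\in\{0,1\}$. Curves are simple closed curves,
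taken unoriented and up to isotopy, and maps are composed from right to
left. Let $T_x$ be the right-handed Dehn twist about $x$. We use the
following elementary facts \cite[Chapter 3]{FM}. For $k\in\mgb$ we have
$kT_xk^{-1}=T_{k(x)}$. If $x$ and $y$ are disjoint, then $T_x$ fixes $y$
and commutes with $T_y$. If $x$ and $y$ cross exactly once, then
\begin{equation}
\label{eq:braid}
T_xT_y(x)=y .
\end{equation}

\subsection{The Humphries curves}

Remove from the complex plane the open discs of radius $1/4$ centered at
$1,2,\ldots,2g$. For $1\leq i\leq g$, glue the boundary circles around
$2i-1$ and $2i$ by the reflection that exchanges them. The result is
$S_{g,1}$, and adding the point $\infty$ gives $S_{g,0}$.

Let $\alpha_i$ be the $i$th glued circle. The real segment between its
two copies closes up to a curve $\beta_i$. For $1\leq i\leq g-1$, let
$\gamma_i$ be the circle of radius $7/8$ centered at $2i+1/2$; see
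Figure~\ref{model}. Put
$$
(c_1,c_2,\ldots,c_{2g+1})=
(\alpha_1,\beta_1,\gamma_1,\beta_2,\gamma_2,\ldots,
\gamma_{g-1},\beta_g,\alpha_g),
\qquad c_0=\alpha_2,
$$
and abbreviate $T_{c_j}$ to $T_j$. The curves $c_1,\ldots,c_{2g+1}$ form
a {\em chain}: consecutive curves cross once, and all other pairs are
disjoint. The curve $c_0$ crosses $c_4$ once, misses the rest of the
chain, and bounds an unpunctured pair of pants with $c_1$ and $c_3$. Thus
$c_0,\ldots,c_{2g}$ are the usual {\em Humphries curves}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.8]
\foreach \j in {1,...,6}
  {\draw[thick,fill=gray!25] (\j,0) circle (0.25);}
\foreach \i in {1,2,3}
  {\draw[thick] ({2*\i-0.75},0) -- ({2*\i-0.25},0);
   \node at ({2*\i-1},0) {\small $\alpha_{\i}$};
   \node at ({2*\i},0) {\small $\alpha_{\i}$};
   \draw[dotted] ({2*\i-0.5},-0.03) -- ({2*\i-0.5},-0.62);
   \node at ({2*\i-0.5},-0.78) {\small $\beta_{\i}$};}
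\foreach \i in {1,2}
  {\draw[thick] ({2*\i+0.5},0) circle (0.875);
   \node at ({2*\i+0.5},1.02) {\small $\gamma_{\i}$};}
\fill (3.5,0) circle (0.035);
\end{tikzpicture}
\caption{The case $g=3$. The shaded discs are removed, and circles with
the same label are glued. The dot is the center of the half-turn $\rho$
of \S\ref{section:orbit}.}
\label{model}
\end{figure}

We need two classical facts about $\mgb$.

\begin{enumerate}
\item[(A)] {\em The twists $T_0,\ldots,T_{2g}$ generate $\mgb$.} This is
due to Humphries \cite{Hu} for $b=0$ and to Johnson \cite{Jo} for $b=1$;
see also \cite[\S4.4]{FM}.

\item[(B)] {\em The group $\mgb$ is perfect}, that is, it has no
nontrivial abelian quotient \cite{Po,Ha}; see also \cite[\S5.1]{FM}.
\end{enumerate}

Harer's proof of (B) is short enough to repeat. Twists about
nonseparating curves are all conjugate, so by (A) their common image $t$
generates the abelianization. Since $g\geq 3$, the surface contains a
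four-holed sphere with connected complement. The lantern relation there
equates a product of three nonseparating twists with a product of four.
Hence $3t=4t$, and $t=0$.

\subsection{Replacing twists by their quotients}

\begin{lemma}[Quotients of twists generate]
\label{quotients}
The elements $u_j=T_jT_1^{-1}$, $0\leq j\leq 2g$, generate $\mgb$.
\end{lemma}

\begin{proof}
Let $N$ be the subgroup that they generate. The twist $T_1$ commutes with
$u_j$ for every $j\neq 2$. Since $T_0$ commutes with both $T_1$ and
$T_2$, we also have
$$
T_1u_2T_1^{-1}=u_0^{-1}u_2u_0,
\qquad
T_1^{-1}u_2T_1=u_0u_2u_0^{-1}.
$$
So $T_1$ normalizes $N$. By (A), $N$ and $T_1$ together generate $\mgb$.
Therefore $N$ is normal and $\mgb/N$ is cyclic, and (B) gives $N=\mgb$.
\end{proof}

\begin{lemma}[One orbit is enough]
\label{double}
Let $K$ be a subgroup of $\mgb$, and let $c$ be a curve whose $K$-orbit
contains $c_0,\ldots,c_{2g}$. Then $K$ and $T_cKT_c^{-1}$ together
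generate $\mgb$.
\end{lemma}

\begin{proof}
For each $k\in K$, the group that they generate contains
\begin{equation}
\label{eq:quotient}
k\,(T_ck^{-1}T_c^{-1})=T_{k(c)}T_c^{-1}.
\end{equation}
Hence it contains $(T_jT_c^{-1})(T_1T_c^{-1})^{-1}=u_j$ for
$0\leq j\leq 2g$, and Lemma~\ref{quotients} applies.
\end{proof}

\section{Bounding the number of involutions}

\subsection{Putting the curves in one orbit}
\label{section:orbit}

\begin{lemma}[Three involutions for one orbit]
\label{orbit}
There are conjugate involutions $\rho,\tau,\sigma\in\mgb$ such that
$c_0,\ldots,c_{2g}$ lie in a single orbit of
$\langle\rho,\tau,\sigma\rangle$.
\end{lemma}

\begin{proof}
The half-turn $z\mapsto 2g+1-z$ respects the gluings and fixes $\infty$.
It therefore defines an involution $\rho\in\mgb$, which reverses the
chain:
\begin{equation}
\label{eq:rho}
\rho(c_j)=c_{2g+2-j}\qquad (1\leq j\leq 2g+1).
\end{equation}

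Next let $f=T_1T_2\cdots T_{2g+1}$. For $1\leq j\leq 2g$, disjointness
and (\ref{eq:braid}) give
$$
f(c_j)=T_1\cdots T_{j-1}\,T_jT_{j+1}(c_j)
=T_1\cdots T_{j-1}(c_{j+1})=c_{j+1}.
$$
So the involution $\tau=f\rho f^{-1}$ satisfies
\begin{equation}
\label{eq:tau}
\tau(c_j)=c_{2g+4-j}\qquad (3\leq j\leq 2g+1),
\end{equation}
and $\tau\rho(c_j)=c_{j+2}$ for $1\leq j\leq 2g-1$. Thus
$c_1,c_3,\ldots,c_{2g+1}$ lie in one orbit of $\langle\rho,\tau\rangle$,
and so do $c_2,c_4,\ldots,c_{2g}$.

It remains to connect these two families to each other and to $c_0$. The
pairs $(\alpha_i,\beta_i)$ fill disjoint one-holed tori with connected
complement. By the classification of surfaces \cite[\S1.3]{FM}, any
permutation of these ordered pairs is induced by a mapping class. Also,
by (\ref{eq:braid}), $T_{\alpha_2}T_{\beta_2}T_{\alpha_2}$ exchanges
$\alpha_2$ with $\beta_2$, and it fixes the other pairs. Hence some
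$h\in\mgb$ acts by
\begin{gather*}
(\alpha_1,\beta_1)\mapsto(\alpha_1,\beta_1),\qquad
(\alpha_g,\beta_g)\mapsto(\beta_2,\alpha_2),\\
(\alpha_i,\beta_i)\mapsto(\alpha_{i+1},\beta_{i+1})
\qquad (2\leq i\leq g-1).
\end{gather*}
As $\rho$ exchanges $(\alpha_1,\beta_1)$ with $(\alpha_g,\beta_g)$, the
involution $\sigma=h\rho h^{-1}$ exchanges $(\alpha_1,\beta_1)$ with
$(\beta_2,\alpha_2)$. That is, $\sigma(c_1)=c_4$ and $\sigma(c_2)=c_0$,
which are the two connections we needed.
\end{proof}

\subsection{Proof that $6$ involutions suffice}

Let $c$ be any Humphries curve. By Lemma~\ref{orbit}, we may apply
Lemma~\ref{double} to $c$ and $K=\langle\rho,\tau,\sigma\rangle$. Thus
$\mgb$ is generated by the involutions
\begin{equation}
\label{eq:six}
\rho,\quad \tau,\quad \sigma,\quad
T_c\rho T_c^{-1},\quad T_c\tau T_c^{-1},\quad T_c\sigma T_c^{-1}.
\end{equation}
This proves Theorem~\ref{main}. \qed

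\subsection{Proof that $4$ involutions suffice}

The involutions (\ref{eq:six}) are all conjugate to $\rho$. We choose $c$
so that two of them are redundant. Of the curves $c_{g+1}$ and $c_{g+2}$,
let $c$ be the one with even index. By (\ref{eq:rho}) and (\ref{eq:tau}),
$\rho$ fixes $c_{g+1}$ and $\tau$ fixes $c_{g+2}$, so $T_c$ commutes with
$\rho$ or with $\tau$. The first five entries of (\ref{eq:six}) therefore
contain a repetition. It suffices to show that the group $H$ which they
generate contains the sixth.

Each $\beta_i=c_{2i}$ lies in the $\langle\rho,\tau\rangle$-orbit of $c$,
so $v_i=T_{\beta_i}T_c^{-1}$ belongs to $H$ by (\ref{eq:quotient}).
Moreover
$$
\sigma(\beta_3)=h\rho(\beta_2)=h(\beta_{g-1})=\beta_g,
$$
so that $\sigma=T_{\beta_g}^{-1}\sigma T_{\beta_3}$. Conjugating by $T_c$
gives $T_c\sigma T_c^{-1}=v_g^{-1}\sigma v_3\in H$. This proves
Theorem~\ref{four}. \qed

\section{Final remarks}

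Guo and Sun \cite[Theorem 1.1]{GS} recently showed that $\Mod_{3,0}$
cannot be generated by three or fewer involutions. Filling in the
puncture maps $\Mod_{3,1}$ onto $\Mod_{3,0}$, so their lower bound holds
for $\Mod_{3,1}$ as well. Together with Theorem~\ref{four}, this gives
the following.

\begin{corollary}[The exact bound in genus three]
The least number of involutions that generate $\Mod_{3,1}$ is $4$.
\end{corollary}

In particular, no argument that is uniform in $g\geq 3$ can improve on
the number in Theorem~\ref{four}. Our method does not decide whether $3$
involutions generate $\Mod_{g,1}$ for every $g\geq 4$.

\end{document}
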